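\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\Diff{\mathop{\rm Diff}\nolimits}
\def\Map{\mathop{\rm Map}\nolimits}
\def\Ker{\mathop{\rm Ker}\nolimits}
\def\Spin{\mathop{\rm Spin}\nolimits}
\def\sign{\mathop{\rm sign}\nolimits}
\def\ev{{\rm ev}}
\def\sm{{\rm sm}}
\def\Ac{{\cal A}}
\def\Dc{{\cal D}}
\def\Mc{{\cal M}}
\def\Nc{{\cal N}}
\def\Rc{{\cal R}}
\def\Sc{{\cal S}}
\def\Cb{{\mathbb C}}
\def\Hb{{\mathbb H}}
\def\Ob{{\mathbb O}}
\def\Rb{{\mathbb R}}
\def\Tb{{\mathbb T}}
\def\one{{\bf 1}}
\def\ot{\otimes}
\def\ra{\rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Fibre integrals of Gelfand--Fuks classes\\ and the Cayley plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}
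\maketitle

\section*{Introduction}

The secondary characteristic classes of foliations of codimension $n$, of
which the Godbillon--Vey class is the first, form the part of degree $>2n$
of the relative Gelfand--Fuks cohomology $H^*(WO_n)$ (cf. \cite{BH}). Let $M$
be a closed connected oriented $n$-manifold and let $G=\Diff_+(M)$. Bott
\cite{Bo2} integrated these classes over the fibre of a flat $M$-bundle, and
obtained in this way a homomorphism
$$
\beta : H^m(WO_n)\longrightarrow H^{m-n}_{\rm cts}(G;\Rb)\,,\qquad m>2n\,,
$$
with values in the continuous cohomology of $G$. For $M=S^1$ it takes the
Godbillon--Vey class to the Bott--Thurston cocycle.
\medskip

By the theorem of Haefliger \cite{Ha1} and Bott--Segal \cite{BS}, the
Gelfand--Fuks cohomology of $M$ is the cohomology of the space of sections of
a bundle $Y_M\ra M$ associated to the tangent bundle. The corresponding
section-space model for the continuous cohomology of $G$ is treated in the
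recent preprint \cite{VE}. Question 7.4 of that preprint asks whether the
model can be used to determine the kernel of $\beta$. It asks in particular
whether this kernel coincides with that of the natural map from $H^m(WO_n)$
to the cohomology of the homotopy quotient $Y_M/\!/G$.
\medskip

In this paper we show that the proposed description is false, and we give the
statement that replaces it. In the section-space model, a secondary class has
zero fibre integral if and only if it is already zero on the total space of
the bundle, before integration (Theorem \ref{main}). The kernel of $\beta$ is
therefore an ideal. It consists of decomposable classes, and we compute it for
$n\leq 4$, where it agrees with the proposed one (Theorem \ref{low}). For the
Cayley plane the two kernels differ: the class $h_{15}\,p_1L_7$, with $L_7$
the seventh Hirzebruch polynomial, belongs to the first and not to the second
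(Theorem \ref{cayley}). The reason is that $L_7$, of degree $28$, vanishes on
all flat bundles with this fibre, although Bott's vanishing theorem \cite{Bo1}
applies only above degree $32$. The counterexample is also proved directly
for smooth group cochains, so it does not rest on any comparison between
continuous cohomology and the model. For $n\geq 5$ our description of the
kernel is a criterion, not an explicit list of classes.
\medskip

The algebraic description of spaces of sections that we use is due to
Sullivan and Haefliger \cite{Ha2}. The idea of integrating Bott's vanishing
theorem over the fibre goes back to Morita \cite{Mo}, and it was combined with
the index theorem, for $K3$ manifolds, by Giansiracusa, Kupers and Tshishiku
\cite{GKT}. The use of fibrewise Poincar\'e duality and of the signature
theorem to produce relations among characteristic classes is familiar from
the study of tautological rings (cf. \cite{RW}). The additional ingredient in
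the proof of Theorem \ref{main} is an Euler derivation of $WO_n$, which allows
one to recover a class from its fibre integral.
\bigskip

\tableofcontents

\section{The characteristic homomorphism of a bundle}

This section fixes the notation and recalls the section-space model, in the
form of a universal property. All cohomology has real coefficients.

\subsection{The algebra $WO_n$}

Let
$$
W\,=\,WO_n\,=\,\Lambda(h_i\,;\ i\ \text{odd},\ i\leq n)\ot
\Rb[c_1,\dots,c_n]\,/\,(c_J\,;\ |J|>n)\,,
$$
where $\deg c_i=2i$, $\deg h_i=2i-1$ and $dh_i=c_i$. Here
$c_J=c_{j_1}\cdots c_{j_r}$ and $|J|=j_1+\cdots+j_r$. Setting
$p_i=(-1)^ic_{2i}$ makes $W$ an algebra over
$$
P\,=\,\Rb[p_1,\dots,p_{[n/2]}]\,=\,H^*(BO(n))\,.
$$
The image of $P$ in $W$ is its quotient $\bar P$ by the elements of degree
$>2n$.

Let $V\subset W$ be the span of the monomials
\begin{equation}\label{vey}
h_{i_1}\cdots h_{i_s}\,c_J\,,\qquad s\geq 1,\quad i_1<\cdots<i_s\,,\quad
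|J|\leq n<i_1+|J|\,,
\end{equation}
in which every odd part of $J$ is $\geq i_1$. They are cocycles of degree
$>2n$. The product of such a monomial with another one, or with some $p_i$,
is zero or, up to sign, of the same type. Thus
$$
H\,=\,\bar P\oplus V
$$
is a subalgebra of $W$ with zero differential. By Vey's theorem
(cf. \cite{Go}) the inclusion $H\subset W$ is a quasi-isomorphism. We identify
$H$ with $H^*(WO_n)$, so that $V$ is the ideal of secondary classes.
\smallskip

We shall use the derivation $\theta$ of $W$ given by
\begin{equation}\label{theta}
\theta h_i=h_i\,,\quad \theta c_i=c_i\quad (i\ \text{odd})\,,\qquad
\theta c_i=0\quad (i\ \text{even})\,.
\end{equation}
It is $P$-linear and commutes with $d$. Each monomial (\ref{vey}) is an
eigenvector of $\theta$ with a positive eigenvalue.

\subsection{The space of sections}

Let $Y_n$ be the total space of the universal principal $U(n)$-bundle over the
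$2n$-skeleton of $BU(n)$. It is $2n$-connected. The fibration
\begin{equation}\label{q}
Y_n/\!/O(n)\longrightarrow BO(n)
\end{equation}
is the pull-back to $BO(n)$ of the inclusion of that skeleton in $BU(n)$,
turned into a fibration. On cochain algebras it is modelled by $P\ra W$
(cf. \cite{BH, Go}).

Let $\pi:E\ra B$ be a smooth oriented bundle with fibre $M$ over a connected
CW complex, and let $T$ be its vertical tangent bundle. Pulling back (\ref{q})
by the classifying map of $T$ gives a fibration $Y_E\ra E$ and a ring
homomorphism
$$
\iota: H\longrightarrow H^*(Y_E)\,.
$$
Let $S\ra B$ be the fibration whose fibre over $b$ is the space of sections
of $Y_E$ over $E_b$. The bundle $\hat\pi:\hat E=S\times_BE\ra S$ carries an
evaluation map $\ev:\hat E\ra Y_E$, and we set
\begin{equation}\label{beta}
\chi=\ev^*\circ\iota: H\ra H^*(\hat E)\,,\qquad
\beta=\hat\pi_!\circ\chi: H\ra H^{*-n}(S)\,.
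\end{equation}
For the universal bundle $M/\!/G\ra BG$ one has $Y_E=Y_M/\!/G$, the space $S$
is the homotopy quotient by $G$ of the space of sections of $Y_M$, and
(\ref{beta}) is the form taken by Bott's homomorphism in the section-space
model. We adopt it as the definition of $\beta$. The two kernels to be compared
are
$$
K(E)\,=\,V\cap\Ker\beta\qquad\text{and}\qquad K_0(E)\,=\,V\cap\Ker\iota\,.
$$
Clearly $K_0(E)\subset K(E)$. Both can only grow when the bundle is pulled back.

\subsection{The universal property}

Since $\pi_1(B)$ may act on the cohomology of $M$, we work with local systems.
Let $\Dc(B)$ be the $\infty$-category of local systems of complexes of real
vector spaces on $B$, with its pointwise tensor product and unit $\one$
(cf. \cite{Lu}). An \textit{algebra} will mean a commutative algebra in
$\Dc(B)$, and all tensor products over algebras are derived. We write
$H^m(B;\Mc)$ for the group of homotopy classes of maps $\one\ra\Mc[m]$, and we
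regard $P$, $\bar P$, $W$ and $H$ as constant systems.

A fibration $Z\ra B$ determines the algebra $C(Z)$ of its fibrewise cochains,
with $H^*(B;C(Z))=H^*(Z)$. Put
$$
\Ac=C(E)\,,\qquad \Sc=C(S)\,.
$$
The stalks of $\Ac$ have finite-dimensional cohomology. Hence $\Ac$ has a dual
$\Ac^\vee$, and $C(\hat E)=\Ac\ot\Sc$. Integration over the fibre is a map
$\int:\Ac\ra\one[-n]$, and by Poincar\'e duality the $\Ac$-linear map
\begin{equation}\label{pd}
\Pi:\Ac\longrightarrow\Ac^\vee[-n]\,,\qquad
\Pi(a)(a')=\textstyle\int aa'\,,
\end{equation}
is an equivalence.

The Pontryagin classes of $T$ make $\Ac$ a $P$-algebra. As (\ref{q}) is induced
from a fibration with simply connected base and fibre of finite type, the
Eilenberg--Moore theorem gives
\begin{equation}\label{em}
C(Y_E)\,\simeq\,\Ac\ot_PW\,.
\end{equation}
The evaluation map therefore defines a map of $P$-algebras
$\chi:W\ra\Ac\ot\Sc$, which induces the homomorphism $\chi$ of (\ref{beta}).
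The next lemma restates the result of \cite{Ha2}. We include the proof, since
we need test algebras with cohomology in negative degrees.

\begin{lemma}\label{univ}
For every algebra $\Rc$, the map
$$
\Map(\Sc,\Rc)\longrightarrow\Map_P(W,\Ac\ot\Rc)\,,\qquad
\Phi\longmapsto(1\ot\Phi)\circ\chi\,,
$$
is an equivalence of spaces of algebra maps.
\end{lemma}

\begin{proof}
By (\ref{em}) the target is $\Map_{\Ac}(C(Y_E),\Ac\ot\Rc)$. Both sides are
homotopy limits over $B$ of the corresponding pointwise mapping spaces, so we
may assume that $B$ is a point. Call a fibration $Y\ra M$, with space of
sections $\Gamma(Y)$, \textit{good} if evaluation induces an equivalence
$$
\Map(C(\Gamma(Y)),\Rc)\longrightarrow\Map_{\Ac}(C(Y),\Ac\ot\Rc)
$$
for every $\Rc$. The identity of $M$ is good.

Let $Y=M\times K(A,k)$, with $A$ finitely generated and $k>2n$, and let $U$ be
the space ${\rm Hom}(A,\Rb)$ placed in degree $k$. Then $C(Y)$ is the free
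$\Ac$-algebra on $U$. The space $\Gamma(Y)$ is the product of the simply
connected spaces $K(H^j(M;A),k-j)$, and its cochain algebra is free on the
slant products of the evaluation class, that is, on $\Ac^\vee\ot U$. Maps of
complexes $\Ac^\vee\ot U\ra\Rc$ are the same as maps $U\ra\Ac\ot\Rc$. Hence $Y$
is good.

The Moore--Postnikov tower of the skeleton over $BU(n)$ is principal. It pulls
back to a tower $\{Y^k\}$ for $Y_M\ra M$, in which $Y^{2n}=M$ and $Y^k$ is the
homotopy fibre of a map $Y^{k-1}\ra K(\pi_kY_n,k+1)$. Accordingly
$\Gamma(Y^k)$ is the homotopy fibre of a map from $\Gamma(Y^{k-1})$ to
$\Map(M,K(\pi_kY_n,k+1))$. The bases of these two fibre sequences are simply
connected and of finite type. By the Eilenberg--Moore theorem, both sequences
give pushouts of cochain algebras, and so every $Y^k$ is good, by induction.
Finally, the connectivities of $Y_M\ra Y^k$ and of
$\Gamma(Y_M)\ra\Gamma(Y^k)$ tend to infinity with $k$. The cochain algebras of
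$Y_M$ and of $\Gamma(Y_M)$ are thus the colimits of those of the stages, and
$Y_M$ is good.
\end{proof}

\section{The kernel of fibre integration}

We shall apply Lemma \ref{univ} to two square-zero extensions. The first
yields a formula which recovers a secondary class from its fibre integral. The
second detects indecomposable classes and settles the low dimensions.
For a module $\Nc$ over an algebra $\Rc$, we denote by $\Rc\oplus\Nc$ the
trivial square-zero extension.

\subsection{The inversion formula}

\begin{proposition}\label{inv}
There is a map $D:\Sc\ra\Ac^\vee\ot\Sc$ in $\Dc(B)$ such that
\begin{equation}\label{D}
D\,\beta(x)\,=\,(\Pi\ot1)\,\chi(\theta x)\,,\qquad\forall\,x\in H\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta:\Ac\ra\Ac\ot\Ac^\vee$ be the map which is linear for the action of
$\Ac$ on the first factor and sends the unit to the coevaluation
$\one\ra\Ac\ot\Ac^\vee$. By the definition (\ref{pd}),
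\begin{equation}\label{delta}
(\textstyle\int\ot\,1)\circ\delta\,\simeq\,\Pi\,.
\end{equation}
Consider the algebra $\Rc=\Sc\oplus(\Ac^\vee\ot\Sc)$. Since $\theta$ is a
$P$-linear derivation commuting with $d$, the formula $w\mapsto(w,\theta w)$
defines a map of $P$-algebras $W\ra W\oplus W$. We compose it with
$$
W\oplus W\ \xrightarrow{\ \chi\oplus\chi\ }\ (\Ac\ot\Sc)\oplus(\Ac\ot\Sc)
\ \xrightarrow{\ 1\oplus(\delta\ot1)\ }\
(\Ac\ot\Sc)\oplus(\Ac\ot\Ac^\vee\ot\Sc)\,.
$$
The last arrow is a map of algebras because $\delta\ot1$ is
$\Ac\ot\Sc$-linear, and its target is $\Ac\ot\Rc$. By Lemma \ref{univ}, the
composite is homotopic to $(1\ot\Phi)\circ\chi$ for some algebra map
$\Phi:\Sc\ra\Rc$. Let $D$ be the second component of $\Phi$. Comparing second
components, one finds
$$
(1\ot D)\circ\chi\,\simeq\,(\delta\ot1)\circ\chi\circ\theta
$$
as maps $W\ra\Ac\ot\Ac^\vee\ot\Sc$. Apply $\int$ to the first factor. The left
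hand side becomes $D\circ(\int\ot\,1)\circ\chi$, which induces $D\beta$. By
(\ref{delta}) the right hand side becomes $(\Pi\ot1)\circ\chi\circ\theta$.
\end{proof}

\begin{theorem}\label{main}
For every smooth oriented $M$-bundle $E\ra B$, and in particular for the
universal one,
$$
K(E)\,=\,V\cap\Ker\left(\chi:H^*(WO_n)\ra H^*(\hat E)\right).
$$
Consequently $K(E)$ is an ideal of $H^*(WO_n)$.
\end{theorem}

\begin{proof}
If $\chi(x)=0$ then $\beta(x)=0$. Conversely, let $x\in V$ satisfy
$\beta(x)=0$. As $\Pi$ is an equivalence, (\ref{D}) gives $\chi(\theta x)=0$.
Then $\beta(\theta x)=0$ as well, and by induction $\chi(\theta^kx)=0$ for all
$k\geq1$. The operator $\theta$ is invertible on the finite-dimensional space
$V$. Therefore $x$ is a linear combination of the $\theta^kx$ with $k\geq1$,
and $\chi(x)=0$.
\end{proof}

\subsection{Indecomposable classes and low dimensions}

Assume for the moment that $\dim B\leq n$. Then $H^j(E)=0$ for $j>2n$. The map
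$P\ra\bar P$ has a relative Sullivan model whose new generators have degree
$\geq2n$, so the obstructions to extending $P\ra\Ac$ to $\bar P$ lie in these
vanishing groups. We choose such an extension.

\begin{lemma}\label{lin}
Assume that $\dim B\leq n$. Let $Q$ be a graded $\bar P$-module and let
$\partial:V\ra Q$ be a $\bar P$-linear map which vanishes on $V\cdot V$. Then,
for every $x\in K(E)$,
$$
1\ot\partial x\,=\,0\qquad\text{in}\quad H^*(B;\Ac\ot_{\bar P}Q)\,.
$$
\end{lemma}

\begin{proof}
Put $\Nc=\Ac\ot_{\bar P}Q$. The functor $\Mc\mapsto\Ac^\vee\ot\Mc$ is right
adjoint to the forgetful functor from $\Ac$-modules to $\Dc(B)$. In view of
(\ref{pd}), the unit of this adjunction is an $\Ac$-linear map
$$
\eta:\Nc\ra\Ac\ot\Nc[n]\qquad\text{with}\qquad
(\textstyle\int\ot\,1)\circ\eta\simeq{\rm id}\,,
$$
where $\Ac$ acts on the target through its first factor. The hypothesis on
$\partial$ says that $(r,v)\mapsto(r,\partial v)$ is an algebra map
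$H\ra\bar P\oplus Q$. We obtain a map of $P$-algebras
$$
W\,\simeq\,H\longrightarrow\bar P\oplus Q\longrightarrow\Ac\oplus\Nc
\xrightarrow{\ 1\oplus\eta\ }\Ac\ot(\one\oplus\Nc[n])\,.
$$
By Lemma \ref{univ} it comes from a map $\Phi:\Sc\ra\one\oplus\Nc[n]$. After
applying $\int$, we see that the second component of $\Phi$ sends $\beta(x)$ to
$1\ot\partial x$, for every $x\in V$.
\end{proof}

We now drop the restriction on $B$, and write $H^+$ for the ideal of classes
of positive degree.

\begin{theorem}\label{low}
Let $E\ra B$ be any smooth oriented $M$-bundle.
\begin{itemize}
\item[$1^0$.] One has $K(E)\subset H^+\cdot V$.
\item[$2^0$.] If $n\leq3$, then $K(E)=K_0(E)=0$.
\item[$3^0$.] If $n=4$, then $K(E)=K_0(E)$. This space is spanned by
$h_3p_1^2$ if $p_1(T)=0$ in $H^4(E)$, and it is zero otherwise.
\end{itemize}
\end{theorem}

\begin{proof}
$1^0$. We may restrict the bundle to a point of $B$. Take $Q=V/(H^+\cdot V)$,
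on which $\bar P$ acts through its augmentation, and let $\partial$ be the
projection. Evaluation at a point of $M$ gives a map
$\Ac\ot_{\bar P}Q\ra\Rb\ot_{\bar P}Q\ra Q$ which sends $1\ot q$ to $q$. By
Lemma \ref{lin}, $\partial$ vanishes on $K(E)$.
\smallskip

$2^0$. For $n=1$ one has $H^+=V$ and $V\cdot V=0$. For $n=2,3$, each monomial
(\ref{vey}) and each $p_i$ has $|J|\geq2$, so that again $H^+\cdot V=0$.
\smallskip

$3^0$. For $n=4$, each monomial (\ref{vey}) has $|J|\geq3$, with the exception
of $h_3c_2$. Put $y=h_3p_1$, of degree $9$. It follows that $V\cdot V=0$ and
that $H^+\cdot V$ is spanned by $p_1y$. If $p_1(T)=0$ then $\iota(p_1y)=0$, and
$1^0$ gives the result.

Suppose that $p_1(T)\neq0$. This remains true over the $4$-skeleton of $B$, so
we may assume that $\dim B\leq4$. Let $Q$ be the quotient of $V$ by the span of
all the monomials (\ref{vey}) other than $\pm y$ and $\pm p_1y$, and let
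$\partial$ be the projection. There is an exact sequence of $\bar P$-modules
$$
0\ra F\ra\bar P\ra Q[9]\ra0\,,\qquad 1\longmapsto y\,,
$$
where $F$ is spanned by $p_1^2$ and $p_2$. The module $F$ lies in degree $8$,
and the augmentation ideal of $\bar P$ lies in degrees $\geq4$. The bar
construction thus shows that the stalks of $\Ac\ot_{\bar P}F$ have no cohomology
below degree $8$. Hence $H^4(B;\Ac\ot_{\bar P}F)=0$, and the map
$$
H^4(E)\longrightarrow H^{13}(B;\Ac\ot_{\bar P}Q)\,,\qquad z\longmapsto z\ot y\,,
$$
is injective. In particular $1\ot\partial(p_1y)=p_1(T)\ot y\neq0$, and
$p_1y\notin K(E)$ by Lemma \ref{lin}.
\end{proof}

\section{Vanishing below Bott's range}

By Theorem \ref{main}, the difference between $K(E)$ and $K_0(E)$ comes from the
difference between $\hat E$ and $Y_E$. In both spaces the Pontryagin
polynomials of degree $>2n$ vanish. In $\hat E$, which is again an $M$-bundle,
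their fibre integrals vanish too. We show in this section that, for certain
manifolds, this forces a Hirzebruch polynomial of smaller degree to vanish.

\subsection{An identity for the Hirzebruch classes}

Throughout this section we assume that
\begin{equation}\label{hyp}
\begin{array}{l}
H^*(M)\ \text{is generated by the Pontryagin classes of}\ M,\\[2pt]
H^j(M)=0\ \text{for}\ 0<j<d,\quad\text{where}\ 1\leq d\leq n.
\end{array}
\end{equation}
We denote by $L_k$ the Hirzebruch polynomial of degree $4k$.

\begin{proposition}\label{ident}
Let $4k>2n-d$. For every smooth oriented $M$-bundle $\pi:E\ra B$ there are
homogeneous Pontryagin polynomials $r_j$ of degree $>2n$, and classes
$u_j\in H^*(E)$, such that
\begin{equation}\label{Lk}
L_k(T)\,=\,\sum_ju_j\cdot\pi^*\pi_!\,r_j(T)\,.
\end{equation}
\end{proposition}

\begin{proof}
Choose Pontryagin monomials $q_0=1,q_1,\dots,q_N$ which restrict to a basis of
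$H^*(M)$. By the Leray--Hirsch theorem, the classes $q_j(T)$ form a basis of
$H^*(E)$ over $H^*(B)$. The determinant of the matrix
$\big(\pi_!(q_iq_j)(T)\big)$ is homogeneous of degree
$2\sum_j\deg q_j-(N+1)n$, which is $0$ by Poincar\'e duality. It is therefore a
constant, and restriction to a fibre shows that this constant is not zero.
Thus there is a dual basis $u_0,\dots,u_N$, and
\begin{equation}\label{dual}
z\,=\,\sum_{j=0}^Nu_j\cdot\pi^*\pi_!\big(z\,q_j(T)\big)\,,\qquad
\forall\,z\in H^*(E)\,.
\end{equation}
Take $z=L_k(T)$. For $j\geq1$ the polynomial $r_j=L_kq_j$ has degree at least
$4k+d>2n$. It remains to prove that the term $j=0$ vanishes, i.e.\ that
$\pi_!L_k(T)=0$.

This class has degree $4k-n>0$. The real homology of $B$ is spanned by closed
connected stably framed manifolds $Z\ra B$, so it suffices to evaluate the class
on such a $Z$, of dimension $4k-n$. The induced bundle $E_Z\ra Z$ may be taken
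smooth, and the tangent bundle of $E_Z$ is then stably isomorphic to $T$. By the
signature theorem,
$$
\langle\pi_!L_k(T),[Z]\rangle\,=\,\sign(E_Z)\,.
$$
The group $\pi_1(Z)$ acts trivially on $H^*(M)$, because diffeomorphisms
preserve the Pontryagin classes. The theorem of Chern, Hirzebruch and Serre
\cite{CHS} gives $\sign(E_Z)=\sign(Z)\sign(M)$. Finally $\sign(Z)=0$, since $Z$
is stably framed and has positive dimension.
\end{proof}

\subsection{Flat bundles and smooth cochains}

Before drawing the consequences of (\ref{Lk}), we recall the construction of
$\beta$ by group cochains \cite{Bo2}, in the simplicial language of \cite{Du}.
The compatible differential forms on the manifolds $\Delta^p\times G^p$ and
$\Delta^p\times G^p\times M$ make up two commutative differential algebras. They
compute $H^*(BG)$ and $H^*(M/\!/G)$ respectively, the de Rham theorem being valid
for the smoothly paracompact manifolds $G^p$ (cf. \cite[\S 34]{KM}). Divide both
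algebras by the differential ideal generated by the $1$-forms along $G^p$. We
denote the cohomology of the quotients by $H^*_{\sm}(G)$ and $H^*_{\sm}(G;M)$.
The first is the cohomology of the smooth cochains on $G$, and it maps to
$H^*_{\rm cts}(G;\Rb)$.

Fix a Riemannian metric on $M$. The barycentric combinations of the translates
of its Levi-Civita connection satisfy Bott's vanishing condition on each
$\Delta^p\times M$. Comparing them with the metric connections for the
corresponding combinations of metrics, one obtains a ring homomorphism and its
fibre integral,
$$
\chi_{\sm}:H^*(WO_n)\ra H^*_{\sm}(G;M)\,,\qquad
\beta_{\sm}=\textstyle\int_M\circ\,\chi_{\sm}\,.
$$
The two quotient maps are multiplicative and commute with pull-back to the
total space and with $\int_M$. By Chern--Weil theory, the second sends $p_i(T)$
to $\chi_{\sm}(p_i)$.

\begin{theorem}\label{van}
Let $M$ satisfy {\rm(\ref{hyp})} and let $4k>2n-d$.
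\begin{itemize}
\item[$1^0$.] For every smooth oriented $M$-bundle, $\chi(L_k)=0$ in
$H^{4k}(\hat E)$.
\item[$2^0$.] One has $\chi_{\sm}(L_k)=0$ in $H^{4k}_{\sm}(G;M)$.
\item[$3^0$.] For every flat $M$-bundle with holonomy in $G$, one has
$L_k(T)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
For $1^0$, pull (\ref{Lk}) back to the bundle $\hat E\ra S$. Each $r_j(T)$ becomes
$\chi(r_j)$, which is zero because $r_j=0$ in $\bar P$. Since fibre integration
commutes with base change, the right hand side vanishes. For $2^0$, write
(\ref{Lk}) for the universal bundle and apply the two quotient maps; again
$\chi_{\sm}(r_j)=0$. For $3^0$, the classes $r_j(T)$ vanish by Bott's theorem
\cite{Bo1}, which says that the real Pontryagin ring of the normal bundle of a
foliation of codimension $n$ is zero above degree $2n$.
\end{proof}

For example, the quaternionic projective space $\Hb P^m$, $m\geq2$, satisfies
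(\ref{hyp}) with $d=4$. Hence $L_{2m}$, of degree $2n$, vanishes on all flat
bundles with this fibre. To obtain a secondary class from such a relation we
need to be able to multiply by $p_1$ without leaving the range of degrees
$\leq2n$. This is possible when $d=8$.

\section{The Cayley plane}

Let $M=\Ob P^2=F_4/\Spin(9)$, so that $n=16$. We recall from \cite[\S 19]{BoH}
that $H^*(M)=\Rb[u]/(u^3)$ with $\deg u=8$, that $p_2(M)=6u$ for a suitable
integral generator $u$, and that the isotropy representation is the real spin
representation of $\Spin(9)$. Thus (\ref{hyp}) holds with $d=8$, and Theorem
\ref{van} applies to $L_7$.

\subsection{A secondary class of degree $61$}

In $WO_{16}$ the element $h_{15}p_1$ is a cocycle, since $c_{15}c_2=0$. Its
product with $L_7$,
\begin{equation}\label{x}
x\,=\,L_7\cdot h_{15}\,p_1\,,
\end{equation}
belongs to $V$ and has degree $61$. We shall detect it at a fixed point of a
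circle action. The following computation is needed.

\begin{lemma}\label{coef}
The coefficient $\ell$ of $t^{14}$ in $(t\coth t)^8$ is not zero.
\end{lemma}

\begin{proof}
Write $t\coth t=\sum_ka_kt^{2k}$, where $a_k=2^{2k}B_{2k}/(2k)!$. The numbers
$a_0,\dots,a_5$ are $13$-integral. With
$\Delta=3^6\cdot5^3\cdot7^2\cdot11\cdot13$, one has
$$
a_0=1\,,\qquad a_1=\frac13\,,\qquad a_6=-\frac{1382}{\Delta}\,,\qquad
a_7=\frac{140}{\Delta}\,.
$$
Up to a $13$-integral rational number, $\ell$ is therefore equal to
$$
8\,a_7+56\,a_1a_6\,=\,-\frac{8\cdot9254}{3\,\Delta}\,.
$$
As $9254\equiv11\pmod{13}$, the number $\ell$ is not $13$-integral.
\end{proof}

\subsection{Comparison of the two kernels}

\begin{theorem}\label{cayley}
Let $M=\Ob P^2$, let $E\ra BG$ be the universal $M$-bundle, and let $x$ be the
class {\rm(\ref{x})}.
\begin{itemize}
\item[$1^0$.] The fibre integrals $\beta(x)$ and $\beta_{\sm}(x)$ are zero.
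\item[$2^0$.] The image of $x$ in $H^{61}(Y_M/\!/G)$ is not zero.
\end{itemize}
In particular $K_0(E)\neq K(E)$, and the kernel of Bott's homomorphism is not
the kernel of $H^*(WO_n)\ra H^*(Y_M/\!/G)$ in degrees $>2n$.
\end{theorem}

\begin{proof}
$1^0$. The maps $\chi$ and $\chi_{\sm}$ are ring homomorphisms, and by Theorem
\ref{van} both vanish on $L_7$. Hence both vanish on $x$.
\smallskip

$2^0$. The circle $\Tb=\Spin(2)\subset\Spin(9)\subset G$ fixes the base point of
$M$. In the Clifford algebra its elements are $\cos s+\sin s\;e_1e_2$, with
$(e_1e_2)^2=-1$. It therefore acts on the tangent space by scalars, for a
suitable identification of that space with $\Cb^8$. The fixed point gives a map
$B\Tb\ra E$. If $H^*(B\Tb)=\Rb[t]$, with $\deg t=2$, then the pull-back of $T$ has
total Pontryagin class $(1+t^2)^8$ and total $L$-class $(t\coth t)^8$. The
resulting map $P\ra\Rb[t]$ satisfies
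\begin{equation}\label{eval}
p_1\,L_7\,\longmapsto\,8\,\ell\,t^{16}\,.
\end{equation}
By the Eilenberg--Moore theorem, as in (\ref{em}), the restriction of $Y_E$ to
$B\Tb$ has the cohomology of the derived tensor product $\Rb[t]\ot_PW$, and
$\iota(x)$ restricts to $1\ot x$.

Define $\lambda:W\ra\bar P[-29]$ as follows: set all the odd $c_i$, and all the
$h_i$ with $i\neq15$, equal to zero, and then take the coefficient of $h_{15}$.
This map is $P$-linear. It is a chain map, because the image of $d$ lies in the
ideal generated by the odd $c_i$. The elements of $P$ of degree $>32$ are sent
to multiples of $t^{18}$. Hence $\lambda$ induces a chain map
$$
\Rb[t]\ot_PW\longrightarrow\Rb[t]\ot_P\bar P[-29]\longrightarrow
\big(\Rb[t]/(t^{18})\big)[-29]\,,
$$
whose target has zero differential. Since $\lambda(x)=p_1L_7$, the image of
$1\ot x$ is given by (\ref{eval}), and it is not zero by Lemma \ref{coef}. Thus
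$\iota(x)\neq0$.
\end{proof}

\begin{remark}
{\rm The proof shows that $K_0(E)\neq K(E)$ already for the homogeneous bundle
$B\Spin(9)\ra BF_4$. We do not know whether the two kernels can differ in some
dimension $5\leq n\leq15$. Note also that Theorems \ref{main} and \ref{low}
concern the section-space model. They do not assert that the classes outside
$K(E)$ are detected by flat bundles, which is a question about the cohomology
of $G$ made discrete.}
\end{remark}

\vspace{1cm}

\begin{thebibliography}{99}

\bibitem{BoH} Borel, A. and Hirzebruch, F., Characteristic classes and
homogeneous spaces I, \textit{Amer. J. Math.} \textbf{80} (1958), 458--538.

\bibitem{Bo1} Bott, R., On a topological obstruction to integrability,
\textit{Proc. Sympos. Pure Math.} \textbf{16} (1970), 127--131.

\bibitem{Bo2} Bott, R., On the characteristic classes of groups of
diffeomorphisms, \textit{Enseign. Math.} \textbf{23} (1977), 209--220.

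\bibitem{BH} Bott, R. and Haefliger, A., On characteristic classes of
$\Gamma$-foliations, \textit{Bull. Amer. Math. Soc.} \textbf{78} (1972),
1039--1044.

\bibitem{BS} Bott, R. and Segal, G., The cohomology of the vector fields on a
manifold, \textit{Topology} \textbf{16} (1977), 285--298.

\bibitem{CHS} Chern, S. S., Hirzebruch, F., Serre, J.-P., On the index of a
fibered manifold, \textit{Proc. Amer. Math. Soc.} \textbf{8} (1957), 587--596.

\bibitem{Du} Dupont, J. L., Simplicial de Rham cohomology and characteristic
classes of flat bundles, \textit{Topology} \textbf{15} (1976), 233--245.

\bibitem{GKT} Giansiracusa, J., Kupers, A., Tshishiku, B., Characteristic
classes of bundles of $K3$ manifolds and the Nielsen realization problem,
\textit{Tunis. J. Math.} \textbf{3} (2021), 75--92.

\bibitem{Go} Godbillon, C., Cohomologies d'alg\`ebres de Lie de champs de
vecteurs formels, S\'eminaire Bourbaki, Exp. 421, \textit{Lecture Notes in
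Math.} \textbf{383}, Springer, 1974, 69--87.

\bibitem{Ha1} Haefliger, A., Sur la cohomologie de l'alg\`ebre de Lie des
champs de vecteurs, \textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{9} (1976),
503--532.

\bibitem{Ha2} Haefliger, A., Rational homotopy of the space of sections of a
nilpotent bundle, \textit{Trans. Amer. Math. Soc.} \textbf{273} (1982),
609--620.

\bibitem{KM} Kriegl, A. and Michor, P. W., \textbf{The Convenient Setting of
Global Analysis}, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{Lu} Lurie, J., \textbf{Higher Algebra}, 2017.

\bibitem{Mo} Morita, S., Characteristic classes of surface bundles,
\textit{Invent. Math.} \textbf{90} (1987), 551--577.

\bibitem{RW} Randal-Williams, O., Some phenomena in tautological rings of
manifolds, \textit{Selecta Math.} \textbf{24} (2018), 3835--3873.

\bibitem{VE} The van Est isomorphism for diffeomorphism groups as homotopy
descent, preprint (2026), arXiv:2612.10479.

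\end{thebibliography}
\end{document}
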